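\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\LR}{\mathrm{LR}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Uniqueness of linking ring structures]{Uniqueness of linking ring structures in graphs of even valency}
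\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An LR-structure is a decomposition of a tetravalent vertex-transitive graph into cycles that can be reflected independently at each vertex. Conder, Morgan and Poto\v{c}nik studied such structures inside discrete $2$-arc-transitive groups, and asked whether discreteness is needed. We answer this question in every even valency. A closed vertex-transitive group with symmetric local action is transitive on the LR-decompositions of its subgroups, except possibly when it is a non-discrete group acting on the tetravalent tree; there $\PGL_2(\QQ_3)$ is a counterexample. We also show that, contrary to an earlier assertion, $7$-arc-transitive graphs can carry LR-structures, and that finite graphs with inequivalent LR-decompositions exist in every even valency greater than $4$.
\end{abstract}

\maketitle

\section{Introduction}
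\label{sec:intro}

This paper concerns decompositions of a vertex-transitive graph into cycles which are so symmetric that the cycles through a vertex can be reflected independently of one another. In valency $4$ these are the \emph{LR-structures}, which Poto\v{c}nik and Wilson \cite{LR1} introduced in order to describe semisymmetric graphs of girth $4$. They are close relatives of the arc-transitive cycle decompositions of \cite{MPW}. Their uniqueness was investigated by Conder, Morgan and Poto\v{c}nik \cite{CMP}, using the classification of finite amalgams of index $(4,2)$ and computer calculations. Our aim is to determine how far uniqueness extends when neither the valency nor the size of the vertex-stabilisers is restricted.

Graphs are simple and locally finite unless we say otherwise, but they may be infinite. A \emph{cycle} is a connected $2$-regular subgraph, and $\T_d$ is the $d$-valent tree. An \emph{$s$-arc} is a walk of length $s$ without backtracking. For $A\le\Aut(\Gamma)$, the \emph{local action} $A_v^{\Gamma(v)}$ is the group induced by the stabiliser $A_v$ on the neighbourhood $\Gamma(v)$. The group $A$ is \emph{discrete} if its vertex-stabilisers are finite, and \emph{closed} if it is closed under pointwise convergence. Discrete groups and full automorphism groups of connected graphs are closed.

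\begin{definition}
\label{def:LR}
Let $\Gamma$ be a connected graph of valency $2k\ge4$. A vertex-transitive group $G\le\Aut(\Gamma)$ is an \emph{LR-group} if $G_v^{\Gamma(v)}$ is generated by $k$ disjoint transpositions and $G$ has $k$ orbits on $\E(\Gamma)$.

Such a group has $k$ orbits on arcs as well. So each edge is reversed by an element of $G$, and each edge-orbit forms a spanning $2$-regular subgraph. The components of these subgraphs form a partition $\C=\C(G)$ of $\E(\Gamma)$ into cycles. We call $\C$ an \emph{LR-decomposition} and $(\Gamma,\C)$ an \emph{LR-structure}. For $A\le\Aut(\Gamma)$ we put
\[
\LR(A)=\{\C(G): G\le A \text{ is an LR-group}\},
\]
and we write $A_\C$ for the stabiliser of $\C$ in $A$, and $\Aut(\Gamma,\C)$ for $\Aut(\Gamma)_\C$. Two decompositions are \emph{equivalent} if they lie in the same orbit of $\Aut(\Gamma)$.
\end{definition}

\begin{remark}
\label{rem:k2}
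For $k=2$ this agrees with the definitions in \cite{LR1,CMP}; see \cite[Lemma~2.3]{CMP}. In that case the two edge-orbits divide $\C$ into two classes, with one cycle of each class through every vertex. As $\Gamma$ is connected, this division depends only on $\C$. The subgroup of $\Aut(\Gamma,\C)$ preserving both classes is denoted by $\Aut^+(\Gamma,\C)$. It has index at most $2$, and $(\Gamma,\C)$ is \emph{self-dual} if the index is $2$.
\end{remark}

The following two problems were posed in \cite{LR1} for finite tetravalent graphs.

\begin{question}[{\cite[Question 1]{LR1}}]
\label{q}
Are all LR-decompositions of a given graph equivalent?
\end{question}

\begin{conjecture}[{\cite[Conjecture 8.1]{LR1}}]
\label{c}
An LR-structure with $\Aut^+(\Gamma,\C)\ne\Aut(\Gamma)$ is self-dual.
\end{conjecture}

In \cite{CMP}, positive solutions of both are derived from a theorem about a discrete vertex-transitive group $A$ with local action $\Sym(4)$ that contains an LR-subgroup. That theorem \cite[Theorem~1.9]{CMP} makes three assertions:
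\begin{itemize}
\item[(I)] the maximal LR-subgroups of $A$ are conjugate;
\item[(II)] each of them has index $2$ in an arc-transitive subgroup of $A$;
\item[(III)] $A$ is not $5$-arc-transitive.
\end{itemize}
Whether discreteness can be dropped is left open there. We shall see that (III) is in fact false. As a result, the proofs in \cite{CMP} of (I), (II) and the two problems above do not cover the $7$-arc-transitive case; see Remark~\ref{rem:7AT}.

Our first theorem includes that case and infinite graphs, and shows that $4$ is the largest valency in which Question~\ref{q} has a positive answer.

\begin{theorem}
\label{the:solution}
Let $\Gamma$ be a connected graph of valency $2k\ge4$, finite or infinite, and suppose that one of the following holds:
\begin{itemize}
\item[(i)] $k=2$;
\item[(ii)] the local action of $\Aut(\Gamma)$ is primitive (for example, $\Gamma$ is $2$-arc-transitive);
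\item[(iii)] $\Gamma$ is arc-transitive and $k$ is prime.
\end{itemize}
Then all LR-decompositions of $\Gamma$ are equivalent, and the stabiliser of each of them in $\Aut(\Gamma)$ has the same orbits on arcs as $\Aut(\Gamma)$.

On the other hand, for every $k\ge3$ there is a finite connected $2k$-valent graph with two inequivalent LR-decompositions. For $k=4$ it can be chosen arc-transitive.
\end{theorem}

The positive part will be deduced from our main theorem.

\begin{theorem}
\label{the:main}
Let $A$ be a closed vertex-transitive group of automorphisms of a connected graph $\Gamma$ of valency $2k\ge4$, with $A_v^{\Gamma(v)}=\Sym(\Gamma(v))$.
\begin{itemize}
\item[(a)] If $\Gamma$ is a tree, then $A$ contains an LR-subgroup.
\end{itemize}
Now exclude the case where $\Gamma=\T_4$ and $A$ is not discrete, and suppose that $A$ contains an LR-subgroup.
\begin{itemize}
\item[(b)] The stabiliser in $A$ of any arc is transitive on $\LR(A)$, and $A_\C$ is arc-transitive for every $\C\in\LR(A)$.
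\item[(c)] If $k=2$, then there is a largest $s$ for which $A$ is $s$-arc-transitive, and $A$ has exactly $3^{s-1}$ maximal LR-subgroups. They are all conjugate, and each has index $2$ in an arc-transitive group $X\le A$ such that $X_v$ is a Sylow $2$-subgroup of $A_v$.
\end{itemize}
\end{theorem}

When $\Gamma$ is not a tree, closedness is automatic, because the local action forces $A$ to be discrete (see Section~\ref{sec:2AT}). For $k=2$ the proof uses neither the classification of amalgams nor a computer. It rests on the observation that an LR-decomposition is determined by a single $s$-arc of one of its cycles. For $k\ge3$ we use the Thompson--Wielandt theorem and results of Trofimov \cite{Tro} and Radu \cite{Radu}.

The one exception in Theorem~\ref{the:main} is necessary. Both (I) and (II) can fail there, so the question left open in \cite{CMP} has a negative answer, even for closed groups.

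\begin{theorem}
\label{the:padic}
The group $\PGL_2(\QQ_3)$ acts on $\T_4$ as a closed vertex-transitive group with local action $\Sym(4)$. It has $2^{\aleph_0}$ conjugacy classes of self-normalising maximal LR-subgroups.
\end{theorem}

For tetravalent graphs we obtain the following.

\begin{corollary}
\label{cor:cor}
Conjecture~\ref{c} holds for all connected tetravalent graphs, finite or infinite. If such a graph is not a tree, then the number of its LR-decompositions is $0$, $1$, $3$, $9$, $27$ or $729$. Each of these values is attained by a finite graph, the last by a $7$-arc-transitive one.
\end{corollary}

We do not classify the closed non-discrete subgroups of $\Aut(\T_4)$ that satisfy Theorem~\ref{the:main}(b); the group $\Aut(\T_4)$ itself does, by Lemma~\ref{lem:even}. Nor do we know for which composite $k>4$ Question~\ref{q} has a positive answer for arc-transitive graphs.

\section{Elementary observations}
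\label{sec:prelim}

A \emph{pairing} of a set is a partition into subsets of size $2$. A decomposition $\C$ of $\Gamma$ into cycles induces a pairing $\C_v$ of each neighbourhood $\Gamma(v)$, and these pairings determine $\C$. If $\C=\C(G)$, then $\C_v$ is the set of orbits of $G_v$ on $\Gamma(v)$. We write $A_v^{[1]}$ for the kernel of $A_v$ on $\Gamma(v)$, and $A_{vu}^{[1]}=A_v^{[1]}\cap A_u^{[1]}$.

\begin{lemma}
\label{lem:cycle}
Let $G$ and $H$ be LR-groups of automorphisms of $\Gamma$, let $(v,u)$ be an arc, and let $C$ be the cycle of $\C(G)$ containing it.
\begin{itemize}
\item[(a)] $G_v$ induces a $2$-group on every ball centred at $v$.
\item[(b)] $G_{vu}$ fixes $C$ pointwise. For each vertex $w$ of $C$, it induces on $\Gamma(w)$ the group generated by the transpositions of the $k-1$ pairs of $\C(G)_w$ that do not come from $C$.
\item[(c)] If $G_{vu}$ and $H_{vu}$ lie in a common finite $2$-subgroup $Q$ of $\Aut(\Gamma)_{vu}$, then $C\in\C(H)$.
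\end{itemize}
\end{lemma}

\begin{proof}
The pointwise stabiliser in $G$ of the ball of radius $r$ acts on the ball of radius $r+1$ as a subgroup of a product of local actions. So (a) follows by induction on $r$.

An element of $G$ that fixes an arc of $C$ also fixes the next arc of $C$ in either direction. Hence $G_{vu}$ fixes $C$ pointwise, and $G_{vu}=G_{ww'}$ for every arc $(w,w')$ of $C$. This gives (b).

For (c), let $D$ be the cycle of $\C(H)$ containing $(v,u)$. Suppose that $(w',w)$ is a common arc of $C$ and $D$ fixed by $Q$. As $|\Gamma(w)\setminus\{w'\}|$ is odd, $Q$ fixes some $w''$ in this set. By (b), applied to $G$ and to $H$, the arc $(w,w'')$ lies on both $C$ and $D$. Starting from $(v,u)$ and from $(u,v)$, we obtain $C=D$.
\end{proof}

\begin{lemma}
\label{lem:transp}
If a $2$-subgroup of $\Sym(2m+1)$ contains $m$ disjoint transpositions, then it contains no other transposition.
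\end{lemma}

\begin{proof}
Any other transposition meets one of the given ones, and the product of these two has order $3$.
\end{proof}

The next lemma is a relative form of \cite[Lemma~2.3]{CMP}.

\begin{lemma}
\label{lem:equiv}
Let $k=2$ and $A\le\Aut(\Gamma)$. Then $\C\mapsto A_\C^+:=A\cap\Aut^+(\Gamma,\C)$ is an $A$-equivariant bijection from $\LR(A)$ to the set of maximal LR-subgroups of $A$. If $A_\C$ is arc-transitive, then $|A_\C:A_\C^+|=2$.
\end{lemma}

\begin{proof}
Let $G\le A$ be an LR-group and let $\C=\C(G)$. The group $A_\C^+$ contains $G$ and preserves both edge-orbits of $G$, so it is an LR-group with decomposition $\C$. An LR-group containing $G$ has the same edge-orbits as $G$, and hence the same decomposition. Thus $A_\C^+$ is the unique maximal LR-subgroup of $A$ containing $G$. The last claim follows from Remark~\ref{rem:k2}, since $A_\C^+$ is not arc-transitive.
\end{proof}

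\section{Trees and their finite quotients}
\label{sec:tree}

Throughout this section $T=\T_{2k}$ with $k\ge2$. We first give two ways of finding LR-groups on $T$.

\begin{lemma}
\label{lem:build}
Let $F\le\Aut(T)_v$ induce on $T(v)$ a group generated by $k$ disjoint transpositions, and let $u_1,\dots,u_k$ represent its orbits on $T(v)$. Suppose that for each $i$ the automorphism $a_i$ reverses the arc $(v,u_i)$, normalises $F_{u_i}$ and satisfies $a_i^2\in F$. Then $G=\la F,a_1,\dots,a_k\ra$ is an LR-group with $G_v=F$.
\end{lemma}

\begin{proof}
The group $R_i=\la F_{u_i},a_i\ra$ contains $F_{u_i}$ with index $2$. Let $\hat G$ be obtained by amalgamating $F$ with each $R_i$ along $F_{u_i}$. The vertices of its Bass--Serre tree \cite[Chapter~I]{Serre} are the cosets of $F$, of valency $2k$, and the cosets of the $R_i$, of valency $2$. The natural epimorphism $\hat G\to G$ induces an equivariant map from this tree to the barycentric subdivision of $T$, which takes $F$ to $v$ and $R_i$ to the midpoint of $\{v,u_i\}$. The map is bijective on the neighbourhoods of these $k+1$ vertices, and hence on all neighbourhoods. A covering projection between trees is an isomorphism. Therefore $G$ is vertex-transitive, has $k$ edge-orbits, and satisfies $G_v=F$.
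\end{proof}

Suppose that each neighbourhood in $T$ has been labelled with $1,\dots,2k$. We call $g\in\Aut(T)$ \emph{even} if, for every vertex $w$, the bijection $T(w)\to T(w^g)$ induces an even permutation of the labels.

\begin{lemma}
\label{lem:even}
Let $A\le\Aut(T)$ be vertex-transitive with local action $\Sym(2k)$, and suppose that $A$ contains every even automorphism that fixes a vertex. Then $A$ contains an LR-subgroup, and the stabiliser in $A$ of any arc is transitive on $\LR(A)$.
\end{lemma}

\begin{proof}
By a \emph{colouring} we mean a map $\E(T)\to\{1,\dots,k\}$ that takes each value twice at each vertex. Let $c$ and $c'$ be colourings that agree on an edge $\{v,u\}$. We construct an even $g\in A_{vu}$ taking $c$ to $c'$, working outwards from $\{v,u\}$. Suppose that $g$ has been defined on a vertex $w$ and on one of its neighbours, and respects the colour of the edge between them. The colour-respecting extensions $T(w)\to T(w^g)$ include both even and odd ones, since the two edges of another colour can be interchanged. We choose an even one. Note that if $c$ and $c'$ agree on all edges at $v$, then we may begin with the identity on $T(v)$, and so obtain $g\in A_v^{[1]}$.

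Every LR-decomposition arises from a colouring, and the colours can be renamed so that $\{v,u\}$ has colour $1$. Hence $A_{vu}$ is transitive on $\LR(A)$.

Now let $G$ be the stabiliser in $A$ of a colouring $c$. If $a\in A$ reverses $(v,u)$, then $c^a$ and $c$ agree on $\{v,u\}$, so $ag\in G$ for some $g\in A_{vu}$. Thus $G$ reverses every arc and is vertex-transitive. Similarly, if $t\in A_v$ interchanges two edges of the same colour at $v$ and fixes the others, then $tg\in G$ for some $g\in A_v^{[1]}$. So $G$ is an LR-group.
\end{proof}

To pass to finite graphs we use the following result. Covers are understood to be connected.

\begin{theorem}[{Poto\v{c}nik and Spiga \cite[Theorem~5, Corollaries~7 and~9]{PS}}]
\label{the:PS}
Let $\Gamma_0$ be a finite connected vertex-transitive graph of valency at least $3$, and let $M\le\Aut(\Gamma_0)$.
\begin{itemize}
\item[(a)] For every odd prime $p$ there is a finite regular cover of $\Gamma_0$, whose group of covering transformations is a $p$-group, such that $M$ is the maximal group that lifts.
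\item[(b)] If $M$ is $2$-arc-transitive, then $\Gamma_0$ has a finite regular cover whose full automorphism group is the lift of $M$.
\end{itemize}
\end{theorem}

The Sylow argument in part (b) of the next lemma is modelled on the one familiar from the isomorphism problem for Cayley graphs \cite{Babai}.

\begin{lemma}
\label{lem:finite}
Let $A\le\Aut(T)$ be discrete, and let $G$ and $H$ be LR-subgroups of $A$.
\begin{itemize}
\item[(a)] There is a normal subgroup $N$ of $A$, contained in $G\cap H$, such that $T\to\Gamma_0:=T/N$ is a covering projection onto a finite simple graph on which $A/N$ acts faithfully. The groups $G/N$ and $H/N$ are LR-groups.
\item[(b)] If $\C(G)$ and $\C(H)$ lie in different $A$-orbits, then $A/N$ lifts to a finite regular cover of $\Gamma_0$ that has two inequivalent LR-decompositions.
\end{itemize}
\end{lemma}

\begin{proof}
The group $A$ acts vertex-transitively on $T$ with finite stabilisers. So it is virtually free \cite[II.2.6]{Serre}, and hence residually finite. Also $G$ and $H$ have finite index, as $A=A_vG=A_vH$. Only finitely many elements of $A$ move $v$ a distance at most $2$. Choose a normal subgroup $N\le G\cap H$ of finite index in $A$ that contains none of them except the identity. By normality, every non-identity element of $N$ moves every vertex a distance at least $3$, and (a) follows.

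For (b), take a prime $p>2k$ not dividing $|\V(\Gamma_0)|$. Let $\Gamma$ be the cover given by Theorem~\ref{the:PS}(a) for $M=A/N$, and let $P$ be its group of covering transformations. The lifts of $G/N$ and $H/N$ are LR-groups containing $P$. Call their decompositions $\C$ and $\D$. Since $\Gamma$ is connected, no prime greater than $2k$ divides the order of a vertex-stabiliser in $\Aut(\Gamma)$. As $|\V(\Gamma)|=|P|\,|\V(\Gamma_0)|$, it follows that $P$ is a Sylow $p$-subgroup of $\Aut(\Gamma)$.

Suppose that $\C^g=\D$ for some $g\in\Aut(\Gamma)$. Then $P$ and $P^g$ are Sylow $p$-subgroups of $\Aut(\Gamma,\D)$. After multiplying $g$ by an element of that group, we may assume that $P^g=P$. Now $g$ projects to an automorphism of $\Gamma_0$. This automorphism lifts, so it lies in $A/N$. Any preimage of it in $A$ takes the pairings of $\C(G)$ to those of $\C(H)$, contrary to hypothesis.
\end{proof}

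\section{LR-subgroups of groups with symmetric local action}
\label{sec:2AT}

In this section $A$ is a vertex-transitive group of automorphisms of a connected $2k$-valent graph $\Gamma$, with local action $\Sym(2k)$.

We start with $k=2$. The first lemma consists of classical arguments going back to Tutte \cite{Tutte} and Gardiner \cite{Gar}. We include a proof because we do not assume finite stabilisers.

\begin{lemma}
\label{lem:tutte}
Let $k=2$, and suppose that $A$ is discrete or that $\Gamma$ is not a tree. Then there is a largest $s$ for which $A$ is $s$-arc-transitive. Moreover, $A$ is discrete, and the stabiliser of every $s$-arc is a $2$-group.
\end{lemma}

\begin{proof}
If $A$ is $t$-arc-transitive, then $|A_v|\ge4\cdot3^{t-1}$. If $\Gamma$ has a cycle of finite length $t$, then it has both closed and non-closed $t$-arcs. So $s$ exists under either hypothesis, and $s\ge2$. Passing to the closure changes neither $s$ nor the local action. Thus we may assume that $A$ is closed, so that $A_v$ is profinite.

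Let $p$ be an odd prime, and let $g$ lie in a Sylow pro-$p$ subgroup of the stabiliser of an $s$-arc. Let $W$ be the set of terminal vertices of the $s$-arcs fixed by $g$, and let $(w_0,\dots,w_s)$ be such an $s$-arc. By the maximality of $s$, its stabiliser is intransitive on the three vertices of $\Gamma(w_s)\setminus\{w_{s-1}\}$. As the cycles of $g$ have odd length, $g$ fixes these three vertices, and so they lie in $W$. Repeating this, we obtain a $2s$-arc $(w_0,\dots,w_{2s})$ fixed by $g$. The $s$-arc $(w_{2s-1},\dots,w_{s-1})$ shows that $w_{s-1}\in W$ too. By connectedness $W=\V(\Gamma)$, so $g=1$. Hence the stabiliser of an $s$-arc is a pro-$2$ group.

Let $(v,u)$ be an arc. Write $O_2(\cdot)$ for the largest closed normal pro-$2$ subgroup, and put $O=O_2(A_{vu})$. By the previous paragraph, $O$ has finite index in $A_{vu}$. As $A_{vu}$ induces $\Sym(3)$ on $\Gamma(v)\setminus\{u\}$, we have $O\le A_v^{[1]}$. Since $A_v^{[1]}$ is normal in $A_{vu}$, this gives $O=O_2(A_v^{[1]})$. So $O$ is normalised by both $A_v$ and $A_{\{v,u\}}$, which together generate $A$. A normal subgroup of $A$ that fixes a vertex is trivial. Therefore $A_{vu}$ is finite.
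\end{proof}

\begin{lemma}
\label{lem:rigid}
Under the hypotheses of Lemma~\ref{lem:tutte}, suppose that $\LR(A)\ne\emptyset$. Then every $s$-arc of $\Gamma$ runs along a cycle of exactly one member of $\LR(A)$.
\end{lemma}

\begin{proof}
Existence follows from $s$-arc-transitivity. For uniqueness, let $G$ and $H$ be LR-subgroups of $A$. Suppose that an $s$-arc $\alpha$, with first arc $(v,u)$, runs along a cycle of $\C(G)$ and along a cycle of $\C(H)$. By Lemma~\ref{lem:cycle}(b), both $G_{vu}$ and $H_{vu}$ lie in the $2$-group $A_\alpha$. So the two cycles coincide, by Lemma~\ref{lem:cycle}(c).

Now let $C$ be any cycle common to $\C(G)$ and $\C(H)$. Let $x$ be a vertex of $C$, and let $\{x,y\}$ be an edge not in $C$. Let $Q$ be the stabiliser of the subgraph $C$ in $A_{xy}$. The pointwise stabiliser of $C$ in $Q$ has index at most $2$ and fixes an $s$-arc, so $Q$ is a $2$-group. Since $G_x$ and $H_x$ preserve $C$, the group $Q$ contains $G_{xy}$ and $H_{xy}$. By Lemma~\ref{lem:cycle}(c), the cycle of $\C(G)$ through $\{x,y\}$ also belongs to $\C(H)$. As $\Gamma$ is connected, $\C(G)=\C(H)$.
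\end{proof}

For $k\ge3$ we need three published results, which we state for our group $A$.
\begin{itemize}
\item[(R1)] If $A$ is discrete, then $A_{vu}^{[1]}$ is a $p$-group for some prime $p$. This is the Thompson--Wielandt theorem, valid for any primitive local action; see \cite[Section~2]{Spiga}.
\item[(R2)] If $2k\ge6$ and $A$ is not discrete, then $\Gamma$ is a tree. This is due to Trofimov \cite[Proposition~3.1]{Tro}; see also the remark after Corollary~E in \cite{Radu}.
\item[(R3)] If $2k\ge6$, $\Gamma$ is a tree, and $A$ is closed but not discrete, then the neighbourhoods can be labelled so that $A$ contains every even automorphism that fixes a vertex. This is contained in Radu's classification \cite[Corollary~E and Theorem~G]{Radu}, which builds on work of Burger and Mozes \cite{BM}.
\end{itemize}

\begin{lemma}
\label{lem:higher}
Let $k\ge3$ and let $A$ be discrete. Then the stabiliser in $A$ of any arc is transitive on $\LR(A)$, if this set is non-empty. If $\Gamma$ is a tree, then it is non-empty.
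\end{lemma}

\begin{proof}
Let $(v,u)$ be an arc and put $n=2k-1$, so that $n\ge5$ and $n\ne6$. For $w\in\Gamma(v)$ put $\Omega_w=\Gamma(w)\setminus\{v\}$. We have $A_{vu}^{[1]}\trianglelefteq A_v^{[1]}\trianglelefteq A_{vw}$. So by (R1), $A_{vu}^{[1]}$ induces on $\Omega_w$ a subnormal $p$-subgroup of $\Sym(n)$, which must be trivial. Thus $A_{vu}^{[1]}\le A_{vw}^{[1]}$ for all $w\in\Gamma(v)$, and connectedness gives $A_{vu}^{[1]}=1$.

It follows that $K=A_v^{[1]}$ acts faithfully on each $\Omega_w$, as a normal subgroup of $\Sym(n)$. So either $K=1$, or the derived subgroup $K'$ acts faithfully as $\Alt(n)$ on each $\Omega_w$. In the second case, let $\Omega$ be the set of subgroups of index $n$ in $K'$, on which $A_v$ acts by conjugation. As $n\ne6$, these subgroups are the point-stabilisers. Hence $x\mapsto K'_x$ is an $A_{vw}$-equivariant bijection $\Omega_w\to\Omega$, and we use it to identify $\Omega_w$ with $\Omega$.

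Let $G$ and $H$ be LR-subgroups of $A$, with decompositions $\C$ and $\D$. After conjugating $G$ by an element of $A_{vu}$, we may assume that the $2$-groups $G_{vu}$ and $H_{vu}$ lie in the same Sylow $2$-subgroup of $A_{vu}$. Lemmas~\ref{lem:cycle}(b) and~\ref{lem:transp}, applied to $\Gamma(v)\setminus\{u\}$ and to $\Gamma(u)\setminus\{v\}$, now give $\C_v=\D_v$ and $\C_u=\D_u$. We claim that these two equalities imply $\C_w=\D_w$ for every $w\in\Gamma(v)$. The claim applies equally to every arc, so it yields $\C=\D$ by connectedness.

If $K=1$, then $\C_v=\D_v$ implies $G_v=H_v$. Hence $G_{vw}=H_{vw}$, and $\C_w=\D_w$ by Lemma~\ref{lem:cycle}(b). If $K\ne1$, then $G_{vw}$ induces on $\Omega$ the transpositions of the $k-1$ pairs of $\C_w$ that lie in $\Omega_w$. By Lemma~\ref{lem:transp}, these are all the transpositions in the $2$-group $G_v^\Omega$. So these $k-1$ pairs, viewed in $\Omega$, do not depend on $w$. The same holds for $\D$, and the two sets of pairs agree when $w=u$. This proves the claim, and hence the transitivity.

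Now let $\Gamma$ be a tree, and fix a pairing $\Pi$ of $\Gamma(v)$. We find a group $F\le A_v$ and, for an arbitrary $u\in\Gamma(v)$, an element $a$ as required in Lemma~\ref{lem:build}.

If $K=1$, let $F\le A_v\cong\Sym(2k)$ be generated by the transpositions of the pairs in $\Pi$. The group $A_{vu}\cong\Sym(n)$ has trivial centre and no outer automorphisms. So $A_{\{v,u\}}=A_{vu}\times\la a\ra$ for an involution $a$, which has the required properties.

If $K\ne1$, choose $k-1$ disjoint pairs in $\Omega$. Let $F$ consist of the elements of $A_v$ that preserve each of these pairs and each pair in $\Pi$. The group $\Alt(n)$ is transitive on ordered lists of $k-1$ disjoint pairs, because the stabiliser of such a list in $\Sym(n)$ contains a transposition. So every element of $A_v$ that preserves each pair in $\Pi$ can be multiplied by an element of $K'$ to give an element of $F$. Thus $F$ has the required action on $\Gamma(v)$. The group $F_u$ is the stabiliser in $A_{vu}$ of two such lists, one in $\Gamma(v)\setminus\{u\}$ and one in $\Gamma(u)\setminus\{v\}$. The subgroup $A_u^{[1]}A_v^{[1]}$ of $A_{vu}$ induces at least $\Alt(n)\times\Alt(n)$ on these two sets. Hence some $a\in A$ reverses $(v,u)$ and interchanges the two lists. This element normalises $F_u$, and $a^2\in F_u$.
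\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:main}]
Suppose first that $k\ge3$. If $A$ is discrete, then (a) and the first claim of (b) are given by Lemma~\ref{lem:higher}. Otherwise they follow from (R2), (R3) and Lemma~\ref{lem:even}.

Let $k=2$. To prove (a), take a Sylow pro-$2$ subgroup $S$ of the profinite group $A_v$. It induces a dihedral group of order $8$ on $\Gamma(v)$. Let $F\le S$ be the preimage of the subgroup generated by the two transpositions in this dihedral group. Then $F_u=S_u$ for each $u\in\Gamma(v)$. As $S$ is transitive on $\Gamma(v)$, the index $|A_{vu}:S_u|=|A_v:S|$ is odd, so $S_u$ is a Sylow pro-$2$ subgroup of $A_{vu}$. Therefore $S_u$ has index $2$ in some Sylow pro-$2$ subgroup $R$ of $A_{\{v,u\}}$. Any $a\in R\setminus S_u$ reverses $(v,u)$, normalises $F_u$ and satisfies $a^2\in F_u$. Now Lemma~\ref{lem:build} gives (a).

Under the hypotheses of (b) and (c), Lemma~\ref{lem:rigid} provides an $A_{vu}$-equivariant bijection between $\LR(A)$ and the set of $s$-arcs that begin with $(v,u)$. So $A_{vu}$ is transitive on $\LR(A)$, and $|\LR(A)|=3^{s-1}$.

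For every $k$, the transitivity of $A_{vu}$ on $\LR(A)$ gives $A=A_{vu}A_\C$. Hence $A_\C$ is arc-transitive, which completes (b). Finally, let $k=2$ and $X=A_\C$. By Lemma~\ref{lem:equiv}, the maximal LR-subgroups are the $3^{s-1}$ conjugates of $A_\C^+$, and $|X:A_\C^+|=2$. So $X_v$ is a $2$-group by Lemma~\ref{lem:cycle}(a), and $|A_v:X_v|=|A:X|=3^{s-1}$. This proves (c).
\end{proof}

\begin{remark}
\label{rem:7AT}
By Theorem~\ref{the:main}, the discrete $7$-arc-transitive subgroup of $\Aut(\T_4)$ has $729$ maximal LR-subgroups. According to \cite[Lemma~4.1]{CMP} it has none. The error there can be located by hand. In the notation of that lemma and of \cite[Table~1]{CMP}, the last paragraph of the proof uses the equality $G_{\{v,w\}}=(G_{\{v,u\}})^h$. This would imply $(G_{vu})^h\le G_v$. But $G_{vu}$ contains $q^2k$, and the defining relations give
\[
(q^2k)(q^2k)^h=q^2k\cdot qr^{-1}k=qr.
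\]
This element has order $3$, whereas $G_v$ is a $2$-group. So the computation that ends that proof is applied to the wrong subgroup.
\end{remark}

\section{Two constructions of non-conjugate LR-subgroups}
\label{sec:examples}

We first deal with the exceptional case of Theorem~\ref{the:main}.

\begin{proof}[Proof of Theorem~\ref{the:padic}]
Let $A=\PGL_2(\QQ_3)$ act on its Bruhat--Tits tree $\T_4$, and let $\nu$ be the $3$-adic valuation. We use the following standard facts \cite[II.1]{Serre}. The group $A$ is closed and vertex-transitive. There is a vertex $v$ with $A_v=\PGL_2(\ZZ_3)$, which acts on $\T_4(v)=\mathbb{P}^1(\mathbb{F}_3)$ as $\PGL_2(3)=\Sym(4)$, with a pro-$3$ kernel. The line with ends $\infty$ and $0$ has vertices $v_j$ $(j\in\ZZ)$, where $v_0=v$ and $u:=v_1$ is the neighbour corresponding to $0$. The map $z\mapsto\lambda z$ takes $v_j$ to $v_{j+\nu(\lambda)}$, and the involution $a_\lambda\colon z\mapsto\lambda/z$ takes $v_j$ to $v_{\nu(\lambda)-j}$.

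Consider the following involutions in $A_v$:
\[
x\colon z\mapsto -z,\qquad y\colon z\mapsto 1/z,\qquad h\colon z\mapsto(1-z)/(1+z).
\]
The elements $x$ and $y$ commute and induce disjoint transpositions on $\T_4(v)$, and $x^h=y$. Put $F=\la x,y\ra$ and $S=\la F,h\ra$. Then $S$ has order $8$ and is a Sylow pro-$2$ subgroup of $A_v$. The centraliser of $x$ in $A$ consists of the maps $z\mapsto\lambda z^{\pm1}$, and it follows that $F$ is its own centraliser. An element of $A_v$ normalising $F$ must preserve $\{x,y\}$. So the normaliser of $F$ in $A_v$ is $S$.

We have $F_u=\la x\ra$ and $F_{u^h}=\la y\ra$. By Lemma~\ref{lem:build}, whenever $\nu(\lambda)=\nu(\mu)=1$, the group
\[
G_{\lambda,\mu}=\la F,\,a_\lambda,\,(a_\mu)^h\ra
\]
is an LR-group with vertex-stabiliser $F$. The elements of this group that reverse $(v,u)$ are $a_{\pm\lambda}$, and those that reverse $(v,u^h)$ are $(a_{\pm\mu})^h$. Hence $G_{\lambda,\mu}$ determines $\lambda$ and $\mu$ up to sign.

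By Lemma~\ref{lem:cycle}(a), the stabiliser of $v$ in any LR-subgroup of $A$ meets the pro-$3$ group $A_v^{[1]}$ trivially, and so has order $4$. Therefore every LR-subgroup of $A$ is maximal.

Suppose that $(G_{\lambda,\mu})^g=G_{\lambda',\mu'}$ with $g\in A$. By vertex-transitivity, $g\in G_{\lambda,\mu}\,g_0$ for some $g_0\in A_v$. Then $g_0$ normalises $F$, so $g_0\in F\cup Fh$. Since $(G_{\lambda,\mu})^h=G_{\mu,\lambda}$, the pair $(\lambda',\mu')$ equals $(\lambda,\mu)$ or $(\mu,\lambda)$ up to signs. The same argument shows that $G_{\lambda,\mu}$ is self-normalising when $\lambda\ne\pm\mu$. There are $2^{\aleph_0}$ such pairs $(\lambda,\mu)$, and only finitely many of them give groups in any one conjugacy class.
\end{proof}

The second construction shows that in higher valency some hypothesis on the local action is needed, even for discrete groups.

\begin{lemma}
\label{lem:twist}
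For every $k\ge3$ there is a discrete group $A\le\Aut(\T_{2k})$, arc-transitive if $k=4$, with LR-subgroups $G$ and $H$ such that $\C(G)$ and $\C(H)$ lie in different $A$-orbits. Moreover, $A_{\C(H)}$ has more orbits on arcs than $A$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the following multigraph with vertex-set $\ZZ_{12}$. For $j\in\ZZ_6$, the vertices $2j$ and $2j+1$ are joined by a \emph{bundle} $B_j$ of four edges, labelled $1,\dots,4$. The vertices $2j-1$ and $2j$ are joined by a bundle $B'_j$ of $2k-4$ edges, labelled $1,\dots,2k-4$. Let $T=\T_{2k}$ be the universal cover of $\Sigma$, and let $v$ be a vertex above $0$. Let $A$ be the lift of $\Aut(\Sigma)$, where automorphisms of $\Sigma$ may permute parallel edges. The projection $g\mapsto\bar g$ maps the stabiliser in $A$ of a vertex or edge isomorphically onto the stabiliser of its image. So $A$ is discrete, and it is arc-transitive if $k=4$.

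We write $(g_0,\dots,g_5)\in\Sym(4)^6$ for the automorphism of $\Sigma$ that acts as $g_j$ on $B_j$ and fixes everything else. Put $\sigma=(1\,2)$, $\tau=(3\,4)$ and $\rho=(1\,3)(2\,4)$, and define
\[
x=(\sigma,\sigma,\sigma,\sigma,\sigma,\sigma),\qquad y=(\tau,\sigma\tau,\sigma,1,\tau,\sigma\tau).
\]
For $1\le i\le k-2$, let $z_i$ interchange the labels $2i-1$ and $2i$ in every $B'_j$. The generators of the elementary abelian group $F=\la x,y,z_1,\dots,z_{k-2}\ra$ induce $k$ disjoint transpositions on the edges at $0$.

Let $\beta$ and $\gamma$ be the label-preserving reflections $i\mapsto1-i$ and $i\mapsto-1-i$ of $\Sigma$. They take $B_j$ to $B_{-j}$ and $B_{5-j}$, respectively. For $\delta\in\{1,(1\,3)\}$ put
\[
\alpha_\delta=\beta\cdot(1,1,\rho,\delta,\rho,1).
\]
The involutions $\alpha_\delta$, $\beta$ and $\gamma$ centralise each $z_i$. Also $x^\beta=x^\gamma=x$, and
\[
y^\gamma=(\sigma\tau,\tau,1,\sigma,\sigma\tau,\tau)=xy,\qquad
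y^\beta=(\tau,\sigma\tau,\tau,1,\sigma,\sigma\tau),\qquad y^{\alpha_\delta}=y.
\]
Thus $\alpha_\delta$ reverses edge $1$ of $B_0$ and normalises its stabiliser $\la y,z_1,\dots,z_{k-2}\ra$ in $F$. Likewise $\beta$ reverses edge $3$ of $B_0$, and $\gamma$ reverses edge $2i$ of $B'_0$ for each $i$, and each normalises the stabiliser in $F$ of the edge concerned. Lift $F$ to $A_v$, and lift these involutions to the stabilisers of the corresponding $k$ edges at $v$. By Lemma~\ref{lem:build}, the lifts generate an LR-group $G_\delta\le A$, in which the stabiliser of $v$ is the lift of $F$. Let $G$ and $H$ be the groups obtained for $\delta=1$ and $\delta=(1\,3)$, respectively. Let $O$ be the $H$-orbit of the edge at $v$ that lies above edge $1$ of $B_0$.

Let $\bP$ assign to each of the twelve bundles the pairing $\{1,2\},\{3,4\},\dots$ of its edges. This assignment is preserved by $F$, $\beta$, $\gamma$ and $\alpha_1$, whereas $\alpha_{(1\,3)}$ changes it on $B_3$ and nowhere else. Fix $\delta$. For $w=v^g$ with $g\in G_\delta$, put $\bP(w)=\bP^{\bar g}$. This is well defined because $F$ preserves $\bP$, and it has the following two properties.
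\begin{itemize}
\item[(1)] On the two bundles at the image of $w$, it agrees with the projection of the pairing $\C(G_\delta)_w$.
\item[(2)] For an edge $e=\{w,w'\}$ we have $\bP(w)=\bP(w')$, unless $\delta\ne1$ and $e\in O$. In that case $\bP(w)$ and $\bP(w')$ differ on exactly one bundle, namely the bundle opposite the image of $e$.
\end{itemize}
Both hold at $v$ and at the $k$ chosen edges, and hence everywhere by equivariance.

Consider a path of length $11$ in $T$ that projects onto a path through all twelve vertices of $\Sigma$. The images of its two ends are joined by a bundle $B$, which is opposite the image of the middle edge and of no other edge of the path. Given a decomposition whose pairs lie above single bundles, call an edge \emph{twisted} if it is the middle edge of such a path for which the pairings at the two ends project to different pairings of $B$. An element of $A$ that takes one such decomposition to another takes twisted edges to twisted edges.

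By (1) and (2), $\C(G)$ has no twisted edges, and the twisted edges of $\C(H)$ are exactly those in $O$. So $\C(G)$ and $\C(H)$ lie in different $A$-orbits. Moreover, $A_{\C(H)}$ preserves $O$, which is a proper subset of an edge-orbit of $A$.
\end{proof}

\section{Proof of Theorem~\ref{the:solution} and Corollary~\ref{cor:cor}}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{the:solution}]
Let $A=\Aut(\Gamma)$. We may assume that $\Gamma$ has an LR-decomposition $\C$, so $A$ is vertex-transitive. Call $u,w\in\Gamma(v)$ related if $u=w$ or $(u\,w)\in A_v^{\Gamma(v)}$. This is an $A_v$-invariant equivalence relation, and each of its classes is a union of pairs of $\C_v$.

If all classes have size $2$, then $\C_v$ is the set of classes, for every vertex $v$. So $\C$ is the only LR-decomposition, and it is $A$-invariant. Both conclusions then hold.

Otherwise some class has size at least $4$, and we claim that it is the whole of $\Gamma(v)$. This is clear in cases (i) and (ii). In case (iii) all classes have the same size $2d$, where $d>1$ divides $k$, and so $d=k$. Hence $A_v^{\Gamma(v)}=\Sym(\Gamma(v))$. By Theorem~\ref{the:main}(b), or by Lemma~\ref{lem:even} if $\Gamma=\T_4$, the group $A_{vu}$ is transitive on the LR-decompositions. Thus $A=A_{vu}A_\C$, and $A_\C$ is arc-transitive, as required.

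The finite graphs with inequivalent LR-decompositions are obtained by applying Lemma~\ref{lem:finite}(b) to the groups in Lemma~\ref{lem:twist}. For $k=4$ the group $A/N$ is arc-transitive, and so is its lift.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cor}]
Let $\Gamma$ be a connected tetravalent graph with an LR-decomposition $\C$. By the preceding proof, there are two possibilities. Either $\C$ is the only LR-decomposition and $\Aut(\Gamma,\C)=\Aut(\Gamma)$, or $\Aut(\Gamma)$ has local action $\Sym(4)$ and $\Aut(\Gamma,\C)$ is arc-transitive. In both cases $\Aut^+(\Gamma,\C)\ne\Aut(\Gamma)$ implies $\Aut^+(\Gamma,\C)\ne\Aut(\Gamma,\C)$. This proves Conjecture~\ref{c}.

Suppose that the second possibility occurs and $\Gamma$ is not a tree. Then $\Aut(\Gamma)$ is discrete by Lemma~\ref{lem:tutte}, and $\Gamma$ has $3^{s-1}$ LR-decompositions by Theorem~\ref{the:main}(c) and Lemma~\ref{lem:equiv}. By the work of Gardiner \cite{Gar} and Weiss \cite{Weiss}, as tabulated in \cite[Table~1]{Pot}, we have $s\in\{2,3,4,7\}$. Moreover, each of these four values occurs for some discrete vertex-transitive $A\le\Aut(\T_4)$ with local action $\Sym(4)$.

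Such a group $A$ contains an LR-subgroup $G$ by Theorem~\ref{the:main}(a). Apply Lemma~\ref{lem:finite}(a) with $H=G$, and then Theorem~\ref{the:PS}(b) with $M=A/N$. The result is a finite graph whose full automorphism group is the lift of $A/N$. This group contains an LR-subgroup, and it has the same local action and the same value of $s$ as $A$. So the values $3$, $9$, $27$ and $729$ all occur. Finally, $K_5$ has no LR-decomposition, by Lemma~\ref{lem:cycle}(b), and the Cartesian product of a $5$-cycle and a $7$-cycle has exactly one.
\end{proof}

\end{document}
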